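\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\PO}{P_{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}

\begin{document}

\title{Lopsidependency without backtracking: \\ A sharp criterion for the Moser-Tardos algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harris (2016) gave a convergence criterion for the Moser-Tardos algorithm on atomic bad-events which can go beyond Shearer's criterion. It counts witness trees in which a bad-event has at most one child for each of its variables. We show that the variable joining a bad-event to its parent can be left out of this count. The resulting criterion strictly improves the product form of Harris's criterion, and hence his full criterion whenever any two bad-events disagree on at most one variable. It also holds when the events to be resampled are chosen by an adversary who knows all future random values, which Harris's analysis does not allow.

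For Boolean variables and unlikely bad-events, the new criterion is best possible. Suppose that each bad-event has at most $k \geq 3$ variables, and that the bad-events containing any one literal have total probability at most $\theta$. Harris's criterion reaches $\theta = (k-1)^{k-1}/k^k$. We show that the exact threshold for bounding the expected number of resamplings of each bad-event is $(k-2)^{k-2}/(k-1)^{k-1}$. For $k=3$ this replaces $4/27$ by $1/4$.

The proof expresses a probability as the dimension of a space of resampling tables, and deforms that space by a solution of the Yang-Baxter equation.
\end{abstract}

\section{Introduction}
The first three parts of this section fix notation and recall the known convergence criteria for the Moser-Tardos algorithm. Our results are in Section~\ref{contrib-sec}.

\subsection{The Moser-Tardos algorithm}
Let $X_1, \dots, X_n$ be independent variables with finite ranges, and let $\Omega$ be their joint distribution. A \emph{literal} is a pair $z = (i,a)$, standing for $X_i = a$. If $X_i$ is Boolean, then $\bar z$ is its other literal. An \emph{atomic event} is a conjunction of literals on distinct variables, and we identify it with its (non-empty) set of literals. We are given a finite set $\cB$ of atomic \emph{bad-events}. This is the \emph{variable-assignment setting} of the Lopsided Lov\'asz Local Lemma (LLLL).

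The algorithm of Moser \& Tardos \cite{mt}, or MT, draws the variables from $\Omega$. As long as some bad-event is true, it selects one and draws its variables again. The randomness can be stored in a \emph{resampling table}, whose column $i$ is an infinite list of independent samples of $X_i$, read in order. Given the table, an \emph{execution} is a finite sequence of bad-events, each of which is true once its predecessors have been resampled.

A selection rule is \emph{on-line} if it depends only on the entries read so far, and \emph{clairvoyant} if it may depend on the whole table. We will deal with all rules at once. Let $Z(B)$ be the supremum, over all executions for the given table, of the number of resamplings of $B$. Call an event \emph{reachable} if it is true after some execution, possibly the empty one.

\subsection{Lopsidependency and Harris's criterion}
Two atomic events \emph{disagree} on a variable if they demand different values for it. A set $Y \subseteq \cB$ is \emph{orderable} to $B$ if $Y = \{B\}$, or if $Y$ can be listed so that each member disagrees with $B$ on a variable where no earlier member does.

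\begin{theorem}[Harris \cite{harris}]
\label{harris-thm}
Suppose that $\mu : \cB \rightarrow [0,\infty)$ satisfies
$$
\forall B \in \cB \qquad \mu(B) \geq \PO(B) \sum_{\text{$Y$ orderable to $B$}} \ \prod_{B' \in Y} \mu(B').
$$
Then under any on-line rule, MT resamples each $B$ at most $\mu(B)$ times in expectation.
\end{theorem}

Orderable sets are usually counted one variable at a time. This gives what we call the \emph{product criterion} \cite[Section 2.2]{harris}:
\begin{equation}
\label{product-crit}
\mu(B) \geq \PO(B) \Bigl[ \mu(B) + \prod_{z \in B} \Lambda_z \Bigr], \qquad \text{where } \Lambda_{(i,a)} = 1 + \sum_{b \neq a} \ \sum_{B' \ni (i,b)} \mu(B').
\end{equation}
This is the form applied in \cite{harris} to $k$-SAT, Hamiltonian cycles and independent transversals. When any two bad-events disagree on at most one variable, it is identical to the hypothesis of Theorem~\ref{harris-thm}.

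The restriction to on-line rules is central to Harris's proof. He later remarked that an analysis of his criterion by resampling tables did not appear possible \cite[Section 2.3]{harris-dist}.

\subsection{Shearer's criterion and other criteria}
Shearer \cite{shearer} found the best criterion that depends only on the probabilities and the dependency graph. Kolipaka \& Szegedy \cite{ks} showed that MT converges under it. The cluster-expansion criterion \cite{bissacot, pegden} lies within Shearer's region. So do the non-backtracking local lemma of Achlioptas \& Zampetakis \cite{az} and the recent hierarchy \cite{akz} which extends it. In those two papers, a walk on the dependency graph may not return to the previous \emph{event}. We will forbid a return through the previous \emph{variable}, a restriction that the graph cannot express.

Harris \cite{harris-comp} showed that (\ref{product-crit}) can hold for $k$-SAT instances on which Shearer's criterion for the canonical lopsidependency graph fails. He, Li \& Sun \cite{hls} go beyond Shearer's criterion for the ordinary dependency graph, by discounting the probabilities of intersecting events along a matching. Their result allows non-atomic events and does not use lopsidependency.

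\subsection{Our contributions: a non-backtracking criterion}
\label{contrib-sec}
Our criterion has one weight for each literal.

\begin{theorem}
\label{main-thm}
In the variable-assignment setting, give each literal $z$ a weight $\lambda_z \in [1,\infty)$, and put
$$
x(B) = \PO(B) \prod_{z \in B} \lambda_z, \qquad T_z = \sum_{B \ni z} \frac{x(B)}{\lambda_z - x(B)}.
$$
Suppose that $x(B) < 1$ for all $B \in \cB$, and that every literal $(i,a)$ satisfies
\begin{equation}
\label{main-crit}
\frac{1}{\lambda_{(i,a)}} + \sum_{b \neq a} \frac{T_{(i,b)}}{1 + T_{(i,b)}} \leq 1.
\end{equation}
Then for every bad-event $B$ and every atomic event $E$,
$$
\bE[Z(B)] \leq \frac{x(B)}{1 - x(B)}, \qquad P(\text{$E$ is reachable}) \leq \PO(E) \prod_{z \in E} \lambda_z.
$$
In particular, MT terminates with probability one under every rule, including clairvoyant rules.
\end{theorem}

Whenever (\ref{product-crit}) holds, Theorem~\ref{main-thm} applies and gives $\bE[Z(B)] \leq \mu(B)$; see Proposition~\ref{compare-prop}. The gain is easiest to see for Boolean variables, where (\ref{main-crit}) reads $\lambda_z \geq 1 + T_{\bar z}$. If we drop terms of second order in a single $\PO(B)$, the old and new criteria become
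$$
\Lambda_z \geq 1 + \sum_{B \ni \bar z} \PO(B) \prod_{y \in B} \Lambda_y
\qquad \text{and} \qquad
\lambda_z \geq 1 + \sum_{B \ni \bar z} \PO(B) \prod_{y \in B - \bar z} \lambda_y .
$$
Each product has lost a factor. We show in Section~\ref{sharp-sec} that the second recursion cannot be improved. In the symmetric case this gives an exact threshold.

\begin{theorem}
\label{sharp-thm}
Let $k \geq 3$ and $\theta_k = (k-2)^{k-2}/(k-1)^{k-1}$. Consider Boolean instances in which each bad-event has at most $k$ variables and probability at most $p$, and $\sum_{B \ni z} \PO(B) \leq \theta$ for every literal $z$.
\begin{enumerate}
\item If $p < 1/8$ and $\theta + \frac{p}{k-2} \leq \theta_k$, then $\bE[Z(B)] \leq \frac{8 \PO(B)}{1 - 8 \PO(B)}$ for every $B$.
\item If $\theta > \theta_k$, then for all $p, K > 0$ there is such an instance, and an on-line rule, for which some bad-event is resampled more than $K$ times in expectation.
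\end{enumerate}
\end{theorem}

The product criterion stops at $\theta_{k+1}$. Indeed, if all bad-events have $k$ variables and all the sums equal $\theta$, then (\ref{product-crit}) forces $\Lambda \geq 1 + \theta \Lambda^k$ for $\Lambda = \min_z \Lambda_z$. Section~\ref{app-sec} gives the resulting improvements for $k$-SAT and hypergraph coloring.

These results have two limitations. First, sharpness refers to the bounds for individual events over Boolean variables; we do not claim it for total running time or for satisfiability. Second, if two bad-events disagree on several variables, we charge for each of these variables, and Theorem~\ref{harris-thm} can then be better than Theorem~\ref{main-thm}. Some loss is unavoidable here, because the bound of Theorem~\ref{harris-thm} is false for clairvoyant rules (Proposition~\ref{clair-prop}). We do not know a local criterion for on-line rules that combines the two theorems.

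\section{The variable-assignment LLLL}
\label{proof-sec}
Suppose that $B$ needs $X_i = 1$, and that this value was supplied by resampling $B'$, which needs $X_i = 0$. Harris's witness tree may go on to record an event $B''$ that changed $X_i$ from $1$ to $0$. This looks wasteful, since the value that $B$ needs was already there before $B''$. However, we cannot simply delete $B'$ and $B''$, because other events may depend on their other variables.

For this reason we do not attach a witness tree to an execution. We bound the probability of the whole set of tables for which $E$ is reachable, and the trees appear only at the end, as labels for a spanning set of a vector space.

\subsection{Non-backtracking witness trees}

\begin{Definition}
A \emph{non-backtracking tree} for an atomic event $E$ is a finite rooted tree of the following kind. The root is labeled $E$, and its \emph{open literals} are those of $E$. Every other vertex has a label $(B,z)$ with $z \in B \in \cB$, and its open literals are those of $B - z$. The children of a vertex are arranged in ordered lists, with one (possibly empty) list for each open literal $(i,a)$. In this list:
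\begin{enumerate}
\item[(W1)] each label has the form $(B',(i,b))$ with $b \neq a$;
\item[(W2)] consecutive labels with the same $b$ have the same $B'$.
\end{enumerate}
The \emph{weight} $w(\tau)$ of such a tree $\tau$ is the product of the probabilities of the events at all its vertices.
\end{Definition}

\begin{lemma}[Witness Tree Bound]
\label{witness-lemma}
For every atomic event $E$, we have $P(\text{$E$ is reachable}) \leq \sum_{\tau} w(\tau)$, where $\tau$ ranges over the non-backtracking trees for $E$.
\end{lemma}

This lemma is proved in Sections \ref{deform-sec}--\ref{count-sec}. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We claim that the possible lists for a literal $(i,a)$, together with their subtrees, have total weight at most $\lambda := \lambda_{(i,a)}$. We use induction on the number of levels allowed. With no levels there is only the empty list, of weight $1$.

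For the inductive step, the possible subtrees at a child labeled $(B,z)$ have total weight at most $x(B)/\lambda_z$. Cut a list into maximal runs with the same value $b$. By (W2), the possible runs for $z = (i,b)$ have total weight at most
$$
\sum_{B \ni z} \sum_{r \geq 1} (x(B)/\lambda_z)^r = T_z.
$$
Write $\rho_b = T_{(i,b)}/(1 + T_{(i,b)})$, so that (\ref{main-crit}) says $1 + \lambda \sum_{b \neq a} \rho_b \leq \lambda$. By a second induction, on the number of runs allowed, the lists which start with value $b$ have total weight at most
$$
T_{(i,b)} \Bigl( 1 + \sum_{b' \neq a,b} \lambda \rho_{b'} \Bigr) \leq T_{(i,b)} \lambda (1 - \rho_b) = \lambda \rho_b.
$$
Summing over $b$ and adding the empty list proves the claim. Lemma~\ref{witness-lemma} now gives the bound for $E$.

To bound $Z(B)$, introduce a Boolean variable $X_0$ with $P(X_0 = 1) = \delta$, and add the literal $(0,0)$ to $B$. Set $\lambda_{(0,0)} = 1$ and $\lambda_{(0,1)} = 1/(1 - x(B))$. The new instance satisfies the hypotheses of the theorem, since $T_{(0,1)} = 0$, since $T_{(0,0)}/(1 + T_{(0,0)}) = (1-\delta) x(B)$, and since no other $T_z$ has increased.

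Let $Z = Z(B)$ refer to the original instance. If a $1$ occurs among the first $Z+1$ entries of the new column, then the event $X_0 = 1$ is reachable. Therefore
$$
\bE \bigl[ 1 - (1-\delta)^{Z+1} \bigr] \leq \frac{\delta}{1 - x(B)}.
$$
Divide by $\delta$ and let $\delta \rightarrow 0$. By monotone convergence, $\bE[Z] + 1 \leq 1/(1 - x(B))$.
\end{proof}

\subsection{Deforming the resampling table}
\label{deform-sec}
Fix $E$ and an integer $N$. It is enough to prove Lemma~\ref{witness-lemma} for executions of length at most $N$. We treat $E$ as distinct from all the bad-events, and give these $|\cB| + 1$ events distinct integer \emph{colors}.

Take $N$ numbered copies of each bad-event, and one copy of $E$, called the \emph{root}. We call these copies \emph{pieces}. For each literal $(i,a)$ of its event, a piece has a \emph{slot} at variable $i$. This slot has \emph{demand} $a$, and it has the color of the event.

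Let $\ell_i$ be the number of slots at variable $i$. Only the first $\ell_i$ entries of column $i$ are relevant, so from now on a \emph{table} consists of just these entries. The \emph{content} of a table records how often each value occurs in each column. All tables of a given content $\kappa$ have the same probability $p_\kappa$.

Let $H$ be the vector space over the field $\mathbb Q(t)$ which has the tables as a basis. It is the direct sum of the spaces $H_\kappa$ spanned by the tables of content $\kappa$. All our subspaces will respect this decomposition, and all our operators will preserve each $H_\kappa$. The \emph{mass} of a subspace $W$ is
$$
\|W\| = \sum_\kappa p_\kappa \dim (W \cap H_\kappa).
$$
Mass is monotone and subadditive, and applying an operator cannot increase it. The mass of the span of a set of tables is the probability of that set. We will twice use the following fact, which is seen by looking at minors.
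\begin{enumerate}
\item[(R)] The rank over $\mathbb Q(t)$ of a family of vectors with polynomial coordinates is at least the rank of their values at any rational $t$.
\end{enumerate}

Consider one column. Let $\sigma_j$ exchange its entries $j$ and $j+1$, and put
$$
S_j(u) = (1-t) + t u \sigma_j.
$$
This is Yang's solution \cite{yang} of the Yang-Baxter equation
\begin{equation}
\label{ybe}
S_j(v) S_{j+1}(u+v) S_j(u) = S_{j+1}(u) S_j(u+v) S_{j+1}(v).
\end{equation}
To check (\ref{ybe}), write $s = 1-t$, $\sigma = \sigma_j$ and $\sigma' = \sigma_{j+1}$. Since $\sigma \sigma' \sigma = \sigma' \sigma \sigma'$, both sides equal
$$
s^3 + s^2 t (u+v)(\sigma + \sigma') + s t^2 \bigl( uv + (u+v)(v \sigma \sigma' + u \sigma' \sigma) \bigr) + t^3 uv(u+v) \sigma \sigma' \sigma.
$$

\begin{proposition}
\label{psi-prop}
There are operators $\Psi_c$ acting on column $i$, indexed by the integer sequences $c$ of length $\ell_i$, such that $\Psi_c$ is the identity when $c$ is non-decreasing, and
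$$
\Psi_c = \Psi_{\sigma_j c} \, S_j(c_j - c_{j+1}) \qquad \text{whenever $c_j > c_{j+1}$.}
$$
Their entries are polynomials in $t$, and at $t = 0$ every $\Psi_c$ is the identity.
\end{proposition}
\begin{proof}
We take the recursion as a definition, by induction on the number of inversions of $c$. We must check that two descents $j < j'$ give the same operator. If $j' > j+1$, expand both expressions once more and use the fact that $S_j$ and $S_{j'}$ commute.

If $j' = j+1$, put $u = c_j - c_{j+1}$ and $v = c_{j+1} - c_{j+2}$, and let $\tilde c$ be $c$ with these three terms reversed. Expanding both expressions twice more gives $\Psi_{\tilde c}$ times the two sides of (\ref{ybe}).
\end{proof}

\begin{Definition}
A \emph{layout} $\cL$ consists of an ordered partition of the slots at each variable into \emph{blocks}. The last block of each variable is called \emph{free}, and may be empty.

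List the slots at variable $i$ block by block, ordering each block by color and then by copy number. A table gives the $j^{\text{th}}$ slot in this list a \emph{value}, namely entry $j$ of column $i$. A set of slots at one variable is \emph{balanced} if its values are a rearrangement of its demands. A table is \emph{admissible} for $\cL$ if every non-free block is balanced.
\end{Definition}

Let $\cA_\cL$ be the span of the admissible tables. Let $\Psi_\cL$ act on each column by $\Psi_c$, where $c$ is the sequence of colors in the list for that column. We define
$$
V_\cL = \Psi_\cL \cA_\cL.
$$
We say that $\cL'$ \emph{refines} $\cL$ if it is obtained by replacing each block of $\cL$ with an ordered partition of that block. Only the last part of a free block stays free.

\begin{proposition}
\label{refine-prop}
If $\cL'$ refines $\cL$, then $\Psi_{\cL'} = \Psi_\cL Q$ for an operator $Q$ with polynomial entries such that $Q \cA_{\cL'} \subseteq \cA_\cL$. In particular, $V_{\cL'} \subseteq V_\cL$. At $t = 1$, the operator $Q$ is a non-zero multiple of the permutation of entries which sorts each block of $\cL$ by color, keeping equal colors in the order they have in $\cL'$.
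\end{proposition}
\begin{proof}
Sort the colors within each block of $\cL$ by repeatedly exchanging adjacent descents. By Proposition~\ref{psi-prop}, we may take $Q$ to be the product of the corresponding operators $S_j(u)$. Each of these has $u > 0$ and becomes $u \sigma_j$ at $t = 1$. Finally, $\cA_{\cL'} \subseteq \cA_\cL$, and $\cA_\cL$ is invariant under permutations of the entries inside a block.
\end{proof}

\subsection{Moving the pieces}
We now give the pieces positions in time, and push them later for as long as we can. This resembles the usual way of counting the regions of a generic hyperplane arrangement by their extreme vertices. To rule out accidental coincidences, we measure time in a free group.

Let $\Gamma$ be the free group with one generator $h_{B,i}$ for each $B \in \cB \cup \{E\}$ and each variable $i$ of $B$. Every free group has a total order which is invariant under both left and right multiplication \cite{neumann}. Fix such an order on $\Gamma$; it has no least element.

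\begin{Definition}
A \emph{configuration} $\phi$ gives each piece $v$ a position $\phi(v) \in \Gamma \cup \{\infty\}$, with the root at the identity. A piece is \emph{active} if its position is not $\infty$. If $v$ is an active copy of $B$, then its slot at variable $i$ has \emph{location} $\phi(v) h_{B,i}$.

The layout of $\phi$ groups the slots at each variable by location, in increasing order. The slots of inactive pieces form the free blocks. We write $\cA_\phi, \Psi_\phi, V_\phi$ for the objects attached to this layout.
\end{Definition}

We order configurations pointwise. For the rest of the proof, ``block'' means a non-free block unless we say otherwise.

\begin{proposition}
\label{mass-prop}
The probability that $E$ is true after some execution of length at most $N$ is at most $\| \sum_\phi V_\phi \|$.
\end{proposition}
\begin{proof}
Suppose that, for the table $r$, the event $E$ is true after the execution $B_1, \dots, B_m$, where $m \leq N$. Starting from $g_{m+1} = 1$, choose $g_m, \dots, g_1$ so that $g_j h < g_{j+1} h'$ for all generators $h, h'$. Let $\phi$ place a new copy of $B_j$ at $g_j$ for each $j \leq m$, leaving the other non-root pieces inactive.

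The blocks of $\phi$ are single slots, in the order in which the execution reads them. So $r$ is admissible. The vector $\Psi_\phi r$ lies in $V_\phi$, and at $t = 0$ it equals $r$. Choose one such vector for each such table $r$. By (R), these vectors are linearly independent.
\end{proof}

A \emph{stack} of $\phi$ is a maximal set of active copies of one event at one position, ordered from bottom to top by copy number. Let $G_\phi$ be the bipartite graph which joins each stack to the blocks containing its slots. Two stacks adjacent to the same block belong to different events. Two blocks adjacent to the same stack belong to different variables.

It follows that $G_\phi$ is a forest. For, a cycle through stacks of $B_1, \dots, B_m$ and blocks at variables $i_1, \dots, i_m$ would give
$$
h_{B_1,i_1} h_{B_2,i_1}^{-1} \, h_{B_2,i_2} h_{B_3,i_2}^{-1} \cdots h_{B_m,i_m} h_{B_1,i_m}^{-1} = 1,
$$
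and the left side is a non-empty reduced word.

We call $\phi$ \emph{connected} if $G_\phi$ is a tree. In that case all active positions are words of bounded length, so there are only finitely many connected configurations.

Let $U$ be a non-empty set of active pieces, not containing the root. We define $\cL(\phi,U)$ by splitting each block of $\phi$ in two, with the slots of $U$ placed second, and discarding empty parts.

\begin{proposition}
\label{move-prop}
\begin{enumerate}
\item For every such $U$ there is a configuration $\phi' > \phi$ with $V_{\cL(\phi,U)} \subseteq V_{\phi'}$.
\item For every $\phi$ there is a connected configuration $\phi' \geq \phi$ with $V_\phi \subseteq V_{\phi'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), by Proposition~\ref{refine-prop} it is enough that $\cL(\phi,U)$ refine the layout of $\phi'$. Consider all pairs of locations $g' < g$ at a common variable, where $g'$ holds a slot of $U$ and $g$ holds a slot of an active piece outside $U$. If there is no such pair, then in $\cL(\phi,U)$ the slots of $U$ come directly before the free blocks. In this case we obtain $\phi'$ by making $U$ inactive.

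Otherwise, let $\gamma > 1$ be the least value of $g (g')^{-1}$ over these pairs. Obtain $\phi'$ by multiplying the positions of $U$ on the left by $\gamma$. By left-invariance, the slots of $U$ keep their relative order and their ties. By right-invariance, they move strictly later, and $\gamma g' \leq g$ for each of the pairs above. So the new locations are non-decreasing along $\cL(\phi,U)$ and constant on its blocks, as required. Note that some block of $\phi'$ now contains slots from both inside and outside $U$.

For (2), suppose that $\phi$ is not connected. Let $U$ consist of the active pieces outside the component of the root. Then $\cL(\phi,U)$ is the layout of $\phi$ itself. The move above either makes the configuration connected or adds pieces to the component of the root, so we may repeat it until the configuration is connected.
\end{proof}

\begin{Definition}
Let $\phi$ be connected, and let $r$ be a table admissible for it. A set $U$ of active pieces is \emph{removable} if it is a non-empty union of top segments of stacks, it does not contain the root, and its slots in each block are balanced. The table $r$ is \emph{irreducible} if there is no removable set. We write $\cI_\phi$ for the span of the irreducible tables.
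\end{Definition}

\begin{proposition}
\label{span-prop}
$\sum_\phi V_\phi \subseteq \sum_{\phi \text{ connected}} \Psi_\phi \cI_\phi$.
\end{proposition}
\begin{proof}
Fix a connected $\phi$. Let $Q_U$ be the operator given by Proposition~\ref{refine-prop} for the refinement $\cL(\phi,U)$ of the layout of $\phi$. We claim that
\begin{equation}
\label{local-eqn}
\cA_\phi = \cI_\phi + \sum_U Q_U \cA_{\cL(\phi,U)}.
\end{equation}
The right side is contained in the left. By (R), it therefore suffices to show that every admissible table $r$ is, up to a scalar, the value at $t = 1$ of a polynomial vector on the right side.

This is clear if $r$ is irreducible. Otherwise, let $U$ be removable. Keep the value of each slot, but list the slots in the order of $\cL(\phi,U)$. This gives a table $r'$, which is admissible for $\cL(\phi,U)$ because both parts of each block are balanced. Since $U$ consists of top segments, slots of equal color in a block of $\phi$ are still in order of copy number. Hence at $t = 1$ the vector $Q_U r'$ is a non-zero multiple of $r$. This proves (\ref{local-eqn}).

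Apply $\Psi_\phi$ to (\ref{local-eqn}), and use both parts of Proposition~\ref{move-prop}. We obtain
$$
V_\phi \subseteq \Psi_\phi \cI_\phi + \sum_{\substack{\phi' > \phi \\ \phi' \text{ connected}}} V_{\phi'}.
$$
Downward induction over the finite set of connected configurations now proves the inclusion for connected $\phi$. Proposition~\ref{move-prop}(2) extends it to all $\phi$.
\end{proof}

\subsection{Counting the irreducible tables}
\label{count-sec}
The \emph{shape} of $\phi$ records the number of copies of each event at each position. Both $\Psi_\phi$ and $\cI_\phi$ depend only on the shape, so each shape is needed only once in Proposition~\ref{span-prop}.

A \emph{filling} is an assignment of values to the slots of the active pieces which balances every block. Whether a table is irreducible depends only on its filling. Since the blocks are balanced, the tables with a given filling have total probability $w(\phi)$, the product of the probabilities of the events of the active pieces. Thus $\|\cI_\phi\|$ is $w(\phi)$ times the number of irreducible fillings.

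By Propositions \ref{mass-prop} and \ref{span-prop}, the next result completes the proof of Lemma~\ref{witness-lemma}. It reads a filling as a system of stacks of arcs, as in Wilson's cycle-popping argument \cite{wilson}.

\begin{proposition}
There is an injection from the pairs consisting of a connected shape $\phi$ and an irreducible filling to the non-backtracking trees $\tau$ for $E$, such that $w(\tau) = w(\phi)$.
\end{proposition}
\begin{proof}
Root the tree $G_\phi$ at the stack of $E$. Each block then has one parent stack and some number of child stacks. View each slot as an arc from its demand to its value. A set of slots is balanced exactly when its arcs enter and leave each value equally often.

\emph{Walks.} Consider a block whose parent stack demands $a$. We form walks in it one after another, never reusing an arc. A walk starts with an arc of the parent stack. As long as it is at a value $b \neq a$, it continues with an unused arc leaving $b$; this arc belongs to a child stack. The walk stops when it reaches $a$. It cannot get stuck, because the block is balanced, while the used arcs enter $b$ once more than they leave it. All arcs of a child stack leave the same value, so we are free to choose which unused arc of that stack to take.

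\emph{Completing a top segment.} Let $F$ be a top segment of a non-root stack $s$. We claim that we can add top segments of descendants of $s$ to $F$, so that the resulting set is balanced in every block except possibly the parent block of $s$. In each child block of $s$, start one walk from each piece of $F$, always taking the highest unused arc of a child stack. The arcs used are balanced, and they occupy top segments of the child stacks. Now apply the claim inductively to these segments.

Together with irreducibility, this has the following consequence.
\begin{enumerate}
\item[($*$)] No non-empty union of top segments of the child stacks of a block is balanced in that block.
\end{enumerate}
Indeed, completing each of the segments would give a removable set. In particular, the top arc of a child stack is not a loop.

\emph{Forming the tree.} In each block, we now start one walk from each piece of the parent stack, going from bottom to top. This time we always take the \emph{lowest} unused arc of a child stack. After a loop we continue in the same stack; this is possible because the loop was not its top arc. Other choices are made by any fixed rule. At the end, the unused arcs form a balanced union of top segments of child stacks. By ($*$), there are none.

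The vertices of $\tau$ are the active pieces. A non-root piece is labeled by its event and by its literal at the parent block of its stack. Its open literals then correspond to the child blocks of its stack, and the same holds for the root. The list of a piece for an open literal consists of the other pieces on its walk in that block, in order. Each non-root piece appears in exactly one list. Property (W1) holds because walks stop at $a$, and (W2) holds by the rule for loops. Clearly $w(\tau) = w(\phi)$.

\emph{Injectivity.} If a copy of $B$ has position $g$, then its child labeled $(B',(i,b))$ has position $g h_{B,i} h_{B',i}^{-1}$. So $\tau$ determines the shape. The pieces of a non-root stack are ordered first by the order of their parents and then by their places in the lists. So, working down from the root, $\tau$ determines the order in each stack. Finally, the value of a slot is the demand of the next slot on its walk, or $a$ if it is the last. So $\tau$ determines the filling.
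\end{proof}

\subsection{Comparison to Harris's criterion}

\begin{proposition}
\label{compare-prop}
If $\mu$ satisfies the product criterion (\ref{product-crit}), then there are weights $\lambda$ which satisfy the hypotheses of Theorem~\ref{main-thm} and have $\frac{x(B)}{1 - x(B)} \leq \mu(B)$ for all $B$.
\end{proposition}
\begin{proof}
Let $M_z = \sum_{B \ni z} \mu(B)$ and $M_i = \sum_a M_{(i,a)}$. For $z = (i,a)$ we have $\Lambda_z = 1 + M_i - M_z$, and we set
$$
\lambda_z = \frac{1 + M_i}{1 + M_z} = 1 + \frac{\Lambda_z - 1}{1 + M_z}.
$$
Fix $B$ and write $\mu = \mu(B)$. For $z \in B$ we have $M_z \geq \mu$, so $\lambda_z \leq \lambda'_z := (\Lambda_z + \mu)/(1 + \mu)$. The function $s \mapsto \prod_{z \in B} (1 + s(\Lambda_z - 1))$ is convex on $[0,1]$. Evaluating it at $s = 1/(1+\mu)$ gives
$$
\PO(B) \prod_{z \in B} \lambda'_z \leq \PO(B) \, \frac{\mu + \prod_{z \in B} \Lambda_z}{1 + \mu} \leq \frac{\mu}{1+\mu}.
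$$
Hence $x(B) \leq \mu/(1+\mu)$. Omitting the factor for one $z \in B$ gives $x(B)/\lambda_z \leq \mu/(\Lambda_z + \mu)$, so $B$ contributes at most $\mu/\Lambda_z$ to $T_z$.

Summing over $B$, we get $T_z \leq M_z/\Lambda_z$, that is, $T_z/(1 + T_z) \leq M_z/(1 + M_i)$. This implies (\ref{main-crit}).
\end{proof}

So the product criterion is valid for clairvoyant rules. The full orderability bound is not.

\begin{proposition}
\label{clair-prop}
There is an instance satisfying the hypothesis of Theorem~\ref{harris-thm} in which $\bE[Z(B_0)] > \mu(B_0)$ for some bad-event $B_0$.
\end{proposition}
\begin{proof}
Let $X_1, X_2, X_3$ be fair bits, and let $X_4$ be a bit equal to $1$ with probability $\delta$. For $j = 1,2,3$, let $B_j$ be the event that the two fair bits other than $X_j$ are $0$. Let $B_0$ be the event that all four bits are $1$.

Put $\mu(B_0) = 2.35 \, \PO(B_0)$ and $\mu(B_j) = (1 + \mu(B_0))/3$. The conditions for $B_1, B_2, B_3$ hold with equality. The set $\{B_1, B_2, B_3\}$ is not orderable to $B_0$, so as $\delta \rightarrow 0$ the sum in the condition for $B_0$ tends to $1 + 3/3 + 3/9 < 2.35$. Hence the hypothesis holds for small $\delta$.

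For integers $n_1, n_2, n_3 \geq 0$ with sum $m$, consider the event that column $4$ starts with $1$ and each column $j \leq 3$ starts with exactly $m - n_j$ zeros. It has probability $4^{-m} \PO(B_0)$, and these events are disjoint for different triples. When it occurs, resampling each $B_j$ exactly $n_j$ times makes $B_0$ true. So $\bE[Z(B_0)] \geq (4/3)^3 \PO(B_0) > \mu(B_0)$.
\end{proof}

\section{Sharpness for Boolean variables}
\label{sharp-sec}
Let $\cB$ be a Boolean instance whose bad-events have positive probability and at least two variables. We say that a Boolean instance $\cB'$ is \emph{modeled on} $\cB$ if there is a map from its variables to those of $\cB$ with two properties:
\begin{enumerate}
\item The map carries each event of $\cB'$ bijectively, as a set of literals, onto an event of $\cB$, called its \emph{type}.
\item For each $B \in \cB$, the events of type $B$ containing any one literal have total probability at most $\PO(B)$.
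\end{enumerate}
Define $\lambda^{(0)}_z = 1$ and
$$
\lambda^{(h+1)}_z = 1 + \sum_{B \ni \bar z} \PO(B) \prod_{y \in B - \bar z} \lambda^{(h)}_y.
$$
These numbers increase to the least solution $\lambda^*$ of the recursion, with values in $[1,\infty]$.

Suppose that the recursion has a finite solution after every $\PO(B)$ is multiplied by $1+\epsilon$. Then this solution, pulled back along the map, satisfies Theorem~\ref{main-thm} on every instance modeled on $\cB$ whose bad-events are sufficiently unlikely. The next result is the matching lower bound.

\begin{proposition}
\label{model-prop}
Let $E$ be an atomic event, let $K < \prod_{z \in E} \lambda^*_z$, and let $p > 0$. There is an instance modeled on $\cB$, whose bad-events have probability at most $p$, in which an on-line rule makes some event $E'$ of type $E$ true with probability at least $K \PO(E') > 0$.
\end{proposition}
\begin{proof}
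Fix a small $\delta > 0$. For a literal $z = (i,a)$, we build a gadget $D_h(z)$. It has a \emph{head} variable, which maps to $i$ and takes the \emph{rare} value $a$ with probability $\delta$. If $h = 0$, there is nothing else. If $h > 0$, then for each $B \ni \bar z$ we add $d_B = \lfloor \PO(B) \delta^{1 - |B|} \rfloor$ bad-events of type $B$. Each of them demands the common value at the head. For each $y \in B - \bar z$, it also demands the rare value at the head of its own new copy of $D_{h-1}(y)$.

An event of type $B$ has probability at most $\delta^{|B|-1}$, and each rare literal lies in at most one bad-event. So for small $\delta$ the gadget is modeled on $\cB$, and its bad-events have probability at most $p$.

The following on-line procedure tries to \emph{raise} the head, that is, to give it its rare value. While the head has its common value, take the next untried bad-event at the top level of the gadget. Try recursively to raise all the other variables of this event, and resample it if that succeeds. The success probability $\pi_h(z)$ satisfies $\pi_0(z) = \delta$ and
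\begin{equation}
\label{raise-eqn}
1 - \pi_{h+1}(z) = (1 - \delta) \prod_{B \ni \bar z} \Bigl( 1 - \delta \prod_{y \in B - \bar z} \pi_h(y) \Bigr)^{d_B}.
\end{equation}
By induction on $h$, we have $\pi_h(z)/\delta \rightarrow \lambda^{(h)}_z$ as $\delta \rightarrow 0$. Now take disjoint gadgets $D_h(z)$ for $z \in E$, and let $E'$ be the event that all their heads are rare. Choose $h$ large, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-thm}]
For (1), give every literal the weight $\lambda = \frac{k-1}{k-2}$. Then $\lambda^k \leq 8$, so $x(B) \leq 8 \PO(B) < 1$. Also $\theta_k \lambda^{k-1} = \frac{1}{k-2} = \lambda - 1$. The hypothesis therefore says that $\theta \leq \theta_k (1 - p \lambda^{k-1})$, and so
$$
T_z \leq \frac{\theta \lambda^{k-1}}{1 - p \lambda^{k-1}} \leq \lambda - 1.
$$
Thus Theorem~\ref{main-thm} applies.

For (2), use the construction above with a single kind of gadget $D_h$. Its top level has $d = \lfloor \theta \delta^{1-k} \rfloor$ bad-events, each with $k-1$ copies of $D_{h-1}$. Choose $\eta > 0$ with $(1+\eta)^{k-1} \theta_k < \theta$. For small $\delta$ we have $d \delta^{k-1} \geq (1+\eta)^{k-1} \theta_k$.

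The inequality $1 + \theta_k s^{k-1} \geq s$ holds for all $s \geq 0$, by convexity and tangency at $s = \frac{k-1}{k-2}$. Taking $s = (1+\eta) \pi_h/\delta$ gives $\delta + d \delta \pi_h^{k-1} \geq (1+\eta) \pi_h$. As in (\ref{raise-eqn}), we then have
$$
\pi_{h+1} = 1 - (1-\delta)(1 - \delta \pi_h^{k-1})^d \geq 1 - e^{-(1+\eta) \pi_h}.
$$
The iterates of the increasing map $\pi \mapsto 1 - e^{-(1+\eta)\pi}$ converge to its positive fixed point from any positive starting value. So there is a constant $c > 0$, independent of $\delta$, such that $\pi_h \geq c$ for some $h$.

Take $k$ copies of $D_{h+1}$, and add the bad-event $B^*$ that all their heads are rare. For small $\delta$, this instance satisfies the bounds $p$ and $\theta$. Our rule repeatedly raises the $k$ heads and resamples $B^*$, using each top-level event of a gadget for only one attempt.

Each head has $d$ attempts available, and these succeed independently with probability at least $\delta c^{k-1}$. So the number of resamplings of $B^*$ stochastically dominates the minimum of $k$ independent $\mathrm{Bin}(d, \delta c^{k-1})$ variables. Since $k \geq 3$, we have $d \delta \rightarrow \infty$ as $\delta \rightarrow 0$, and the expectation is unbounded.
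\end{proof}

\section{Applications}
\label{app-sec}

\subsection{SAT with bounded variable occurrences}
Take a CNF formula whose clauses have at least $k$ distinct variables, with no variable in more than $L$ clauses. Refining a bound of Gebauer, Szab\'o \& Tardos \cite{gst}, Harris showed that MT finds a satisfying assignment when $L \leq 2^{k+1} \theta_{k+1} - \frac{2}{k}$. We use the idea, common to both papers, of biasing each variable according to the signs of its occurrences.

\begin{theorem}
\label{sat-thm}
Suppose that $\alpha \in (1/2,1)$ satisfies $\alpha^k \leq 2\alpha - 1$ and $L \leq 2 (2\alpha - 1)(2 \alpha^{1-k} - 1)$. Then, for a suitable product distribution $\Omega$ and any rule, MT resamples each clause at most $\alpha^k/(1 - \alpha^k)$ times in expectation. For $k \geq 4$, this applies whenever
$$
L \leq \frac{2^{k+1} (k-2)^{k-2}}{(k-1)^{k-1}} - \frac{2}{k-2}.
$$
\end{theorem}
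\begin{proof}
The bad-events are the violations of the clauses. For $q \in [1-\alpha, \alpha]$, define
$$
f(q) = \frac{(\alpha - q)(1 - (1-q) \alpha^{k-1})}{q (1-q) \alpha^{k-1}}.
$$
Since $q(1-q) \leq 1/4$, we have
$$
f(q) + f(1-q) = 2 + \frac{2\alpha - 1 - \alpha^k}{q(1-q) \alpha^{k-1}} \geq 2 (2\alpha - 1)(2\alpha^{1-k} - 1) \geq L.
$$
Also $f(\alpha) = 0$, and hence $f(1-\alpha) \geq L$.

Suppose that the literals $z, \bar z$ lie in $d_z, d_{\bar z}$ bad-events. By continuity there is $q$ with $f(q) = d_{\bar z}$, and then $f(1-q) \geq d_z$. Give these literals the probabilities $q_z = q$ and $q_{\bar z} = 1-q$. Do this for every variable, and set $\lambda_y = \alpha/q_y$. Then $x(B) \leq \alpha^k$, and every literal $y$ satisfies
$$
T_{\bar y} \leq f(q_y) \, \frac{(1 - q_y) \alpha^{k-1}}{1 - (1 - q_y) \alpha^{k-1}} = \frac{\alpha - q_y}{q_y} = \lambda_y - 1.
$$
So Theorem~\ref{main-thm} applies.

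For the last statement, take $\alpha = \frac{k-1}{2(k-2)}$. The condition $\alpha^k \leq \frac{1}{k-2}$ is immediate for $k = 4$, and follows from $\alpha \leq 2/3$ for $k \geq 5$.
\end{proof}

The table shows the values of $L$ obtained for small $k$. For $k = 6$ we use $\alpha = (\sqrt 5 - 1)/2$, which gives exactly $10$. By Hoory \& Szeider \cite{hs}, unsatisfiable formulas exist as soon as $L$ exceeds the entry in the last row.
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|} \hline
$k$ & 5 & 6 & 7 & 8 & 9 \\ \hline
Harris \cite{harris} & 4 & 8 & 14 & 24 & 44 \\
Theorem~\ref{sat-thm} & 6 & 10 & 16 & 28 & 49 \\
Upper limit \cite{hs} & 7 & 11 & 17 & 29 & 51 \\ \hline
\end{tabular}
\end{center}

\subsection{Hypergraph coloring}
Color the vertices of a $k$-uniform hypergraph of maximum degree $L$ with two colors, uniformly at random. Each edge gives two bad-events, one for each way of being monochromatic. Apply Theorem~\ref{sharp-thm}(1) with $p = 2^{-k}$ and $\theta = L 2^{-k}$. For $k \geq 4$, it shows that MT finds a proper coloring if
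$$
L \leq \frac{2^k (k-2)^{k-2}}{(k-1)^{k-1}} - \frac{1}{k-2}.
$$
For $k = 8, 9, 10, 11$ this allows $L = 14, 24, 44, 79$, where the analysis of MT in \cite{harris} allows $13, 23, 40, 72$. For $k = 4$ it allows only $L = 1$, against $L = 2$ in \cite{harris}. This is an instance of the second limitation in Section~\ref{contrib-sec}, since the two bad-events of an edge disagree on all their variables.

\end{document}
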